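# A short proof of the stability of the Blaschke–Lebesgue theorem in planes of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Sagmeister proved that a body of constant width in the Euclidean, spherical or hyperbolic plane whose area is within a factor $1+\varepsilon$ of the minimum lies within Hausdorff distance $\theta\varepsilon$ of a Reuleaux triangle. We give a short, self-contained proof. It treats all three geometries and all $\varepsilon\ge0$ at once, and it gives a closed formula for $\theta$.

## 1. Introduction

Let $M$ be $\mathbb R^2$, $S^2$ or $H^2$, with curvature $\kappa=0,1,-1$, and put $s(t)=t,\ \sin t,\ \sinh t$, respectively. Let $c=s'$. We write $|xy|$ for distance, $B(x,r)$ for the closed disc, $V$ for area and $\delta_H$ for Hausdorff distance. Fix $D>0$, with $D<\pi/2$ if $M=S^2$.

Following Dekster [7], a convex body $K\subset M$ has *constant width* $D$ if its diameter is $D$ and, for every $y\in\partial K$ and every outer unit normal $u$ at $y$, the segment of length $D$ leaving $y$ in the direction $-u$ lies in $K$. This is also the definition used in [6].

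A *Reuleaux triangle* of width $D$ is a set $U=\bigcap_{i=1}^3B(v_i,D)$, where $v_1v_2v_3$ is an equilateral triangle of side $D$. It has diameter $D$. It is the union of the three circular sectors of radius $D$ spanned by the angles of the triangle, and any two of these sectors intersect in the triangle.

**Theorem.** *Let $\theta=800\pi\,s(D/2)\,c(D/2)^2$. For every convex body $K\subset M$ of constant width $D$ there is a Reuleaux triangle $U$ of width $D$ such that*
$$\delta_H(K,U)\le\theta\,\frac{V(K)-V(U)}{V(U)}.$$
*In particular, if $\varepsilon\ge0$ and $V(K)\le(1+\varepsilon)V(U)$, then $\delta_H(K,U)\le\theta\varepsilon$.*

This contains the Blaschke–Lebesgue inequality $V(K)\ge V(U)$ with its equality case. We have $\theta\le400\pi D$ in $\mathbb R^2$ and $S^2$, and $\theta\le600\pi D$ in $H^2$ when $D\le1$. We have not tried to optimize $\theta$.

### Previous results

The inequality $V(K)\ge V(U)$ is due to Blaschke [4] and Lebesgue [11] in $\mathbb R^2$. For $S^2$, see Leichtweiss [12] and K. Bezdek [2]. In $H^2$ it was proved by Araújo [1] and Leichtweiss [12] under smoothness assumptions, and by Böröczky and Sagmeister [6] in general.

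The stability statement is the main result of [6] (Theorem 1.3), where $\theta$ is shown to be calculable but is not calculated. That paper also shows that the linear order in $\varepsilon$ is optimal. Its proof starts from a subset of $K$ made of the incircle and three caps, a construction that goes back to Eggleston [8] (see also [2, 3]). The caps are moved into symmetric position, a curvilinear hexagon is inscribed, and the hexagon is compared with $U$ by a reflection. A series of lemmas then makes these steps quantitative, with separate calculations for the three geometries and for small and large deficit.

Fodor and Sagmeister [10], building on [9], extended linear stability to ball convex bodies of given minimal width. They also use the hexagon and separate calculations in the three geometries. We do not treat their larger class of bodies.

In $\mathbb R^2$ the area of the three-cap set can be differentiated directly. Bogosel [5] does this for all its inner parallel sets, and he constructs the caps from contact points of the circumcircle, as we do below.

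### What is new

We keep the classical three-cap set. The rest of the argument is replaced by two observations.

1. In every curvature, the parallelogram identity (2) bounds the area deficit below by the integral of an explicit square (Step 2). No symmetrization, hexagon or reflection is needed.
2. If the circumdisc of $U$ contains $K$, then $\delta_H(K,U)$ is at most the largest distance from a *vertex* of $U$ to $K$ (Step 3). No intermediate bodies are needed.

Together they compare the area deficit and the Hausdorff distance with a single angle $\alpha-\beta$, and they give the closed formula for $\theta$. The proof uses only elementary convexity and trigonometry, and no result from the papers above.

## 2. Preliminaries

Put
$$a(t)=\int_0^ts(u)\,du=2s(t/2)^2.$$
Thus $a(t)$ is $t^2/2$, $1-\cos t$ or $\cosh t-1$, and $c=1-\kappa a$. On $[0,D]$ the functions $s$ and $a$ increase and $c$ is positive. A circular sector of radius $t$ and angle $\varphi$ has area $\varphi\,a(t)$, and its arc has length $\varphi\,s(t)$.

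If two sides $x,y$ of a triangle enclose the angle $\varphi$, the law of cosines for the third side $\ell$ reads
$$a(\ell)=a(x)+c(x)a(y)-s(x)s(y)\cos\varphi.\tag{1}$$
The addition formulas give the *parallelogram identity*
$$a(x+y)+a(x-y)=2a(x)+2c(x)a(y).\tag{2}$$

We need two standard properties of constant width.

**Lemma.** *Let $K$ have constant width $D$.*

*(i) If $\operatorname{dist}(x,K)\le D$ and $K\subset B(x,D+\delta)$ with $\delta\ge0$, then $\operatorname{dist}(x,K)\le\delta$. In particular, $K=\bigcap_{x\in K}B(x,D)$.*

*(ii) If the endpoints of a circular arc of radius $D$, shorter than a semicircle, lie in $K$, then so does the arc.*

*Proof.* (i) Suppose $x\notin K$, and let $y\in K$ be nearest to $x$. The direction from $y$ to $x$ is an outer normal, so prolonging $[x,y]$ beyond $y$ by the length $D$ gives a point $z\in K$. The prolonged geodesic has length at most $2D$, so it is minimizing, on the sphere too. Hence $|xy|+D=|xz|\le D+\delta$. The last assertion follows from the case $\delta=0$ and $\operatorname{diam}K=D$.

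(ii) Let $z$ be the centre of the circle. By (i), it suffices to show that the arc lies in $B(x,D)$ for each $x\in K$, and we may assume $x\ne z$. By (1), a point $y$ of the circle lies in $B(x,D)$ exactly when
$$s(D)\,s(|xz|)\cos\angle xzy\ \ge\ c(D)\,a(|xz|).$$
The right side is positive, so these points form an arc shorter than a semicircle. Such an arc contains the shorter arc between any two of its points. ∎

### A family of isosceles triangles

Take an equilateral triangle of side $D$. Let $2\alpha$ be its angle and $R_0\le D$ its circumradius. Use one side as a base, and let an apex move along the segment from the midpoint of that side to the centre of the triangle. This gives isosceles triangles $\Delta_t$ with base $D$ and base angles $t\in[0,\alpha]$.

Let $\rho(t)$ be the length of the legs of $\Delta_t$, $\gamma(t)$ its apex angle, and $T(t)$ its area. Then $\rho$ increases continuously from $D/2$ to $R_0$, and $\gamma(\alpha)=2\pi/3$.

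Polar coordinates at a base vertex show that half of $\Delta_t$ has area $\int_0^ta(\rho(u))\,du$. The angle sum formula gives $\gamma(t)=\pi-2t+\kappa T(t)$. Since $c=1-\kappa a$, for $0\le\beta\le\alpha$ we get
$$T(\alpha)-T(\beta)=2\int_\beta^\alpha a(\rho(t))\,dt,\qquad \gamma(\beta)-\frac{2\pi}3=2\int_\beta^\alpha c(\rho(t))\,dt.\tag{3}$$

The three sectors of a Reuleaux triangle $U$ each have area $2\alpha\,a(D)$, and their common triangle has area $3T(\alpha)$. Therefore
$$\tfrac16V(U)=\alpha\,a(D)-T(\alpha).\tag{4}$$

## 3. Proof of the theorem

### Step 1. The circumcircle (Jung's argument)

Let $B(p,R)$ be a smallest disc containing $K$, so $D/2\le R\le D$. The points of $K$ on its boundary do not lie in an open semicircle. Otherwise, moving $p$ slightly towards the midpoint of that semicircle would give a smaller disc.

By Carathéodory's theorem in the tangent plane at $p$, there are therefore points $q_1,q_2,q_3\in K$ on the circle that divide it into arcs with central angles $\varphi_1,\varphi_2,\varphi_3\le\pi$. Two of the points may coincide.

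A chord with central angle $\varphi\le\pi$ has length $\ell$ given by $s(\ell/2)=s(R)\sin(\varphi/2)$. Some $\varphi_i$ is at least $2\pi/3$, and $\operatorname{diam}K=D$, so
$$s(R)\sin\frac\pi3\le s(D/2)=s(R_0)\sin\frac\pi3.$$
Thus $R\le R_0$, and $R=\rho(\beta)$ for some $\beta\in[0,\alpha]$.

Write $\gamma=\gamma(\beta)$. This is the central angle of a chord of length $D$, so each $\varphi_i$ is at most $\gamma$. Since the three angles sum to $2\pi$,
$$2(\pi-\gamma)\le\varphi_i\le\gamma\qquad(i=1,2,3).\tag{5}$$

### Step 2. The area

Put $r=D-R$. Every point of $B(p,r)$ is within $D$ of every point of $K$, so $B(p,r)\subset K$ by Lemma (i).

Let $q$ be one of the $q_i$, and let $z$ be a point of the circumcircle with $|qz|=D$. The triangle $zpq$ is a copy of $\Delta_\beta$. Prolong $[z,p]$ beyond $p$ by the length $r$, to a point $w$. Then $w\in K$ and $|zw|=D$. By Lemma (ii), the arc $qw$ with centre $z$ and angle $\beta$ lies in $K$.

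The segment $[p,q]$ cuts the circular sector $qzw$ into the triangle $zpq$ and a *wedge*, bounded by $[p,q]$, $[p,w]$ and the arc $qw$. The wedge lies in $K$ by convexity. Its angle at $p$ is $\pi-\gamma$, and its area is $\beta\,a(D)-T(\beta)$. (If $\beta=0$, it is a segment and both quantities vanish.)

The two choices of $z$ give a wedge on each side of each segment $[p,q_i]$. By (5), these six wedges do not overlap. The remaining directions at $p$ have total angle $2\pi-6(\pi-\gamma)=6(\gamma-2\pi/3)$, and in those directions we use $B(p,r)\subset K$. Hence
$$\tfrac16V(K)\ge\beta\,a(D)-T(\beta)+\Big(\gamma-\frac{2\pi}3\Big)a(r).$$
Subtract (4) and use (3). With $\rho=\rho(t)$, this gives
$$\tfrac16\big(V(K)-V(U)\big)\ge\int_\beta^\alpha\big[\,2a(\rho)+2c(\rho)a(r)-a(D)\,\big]\,dt.$$

For $t\ge\beta$ we have $r\ge D-\rho\ge0$, so the inequality remains true with $a(D-\rho)$ in place of $a(r)$. By (2) with $x=\rho$ and $y=D-\rho$, the integrand then equals $a(2\rho-D)=2s(\rho-D/2)^2$. Thus every Reuleaux triangle $U$ of width $D$ satisfies
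$$V(K)-V(U)\ge12\int_\beta^\alpha s\big(\rho(t)-D/2\big)^2\,dt.\tag{6}$$

### Step 3. The Hausdorff distance

Choose $U$ with vertex $v_1=q_1$ and with centre $o$ on the ray from $q_1$ through $p$. Then $|op|=R_0-R$, so $K\subset B(p,R)\subset B(o,R_0)$. We claim that
$$\delta_H(K,U)\le\delta:=\max_i|v_iq_i|.$$

The circumdisc $B(o,R_0)$ is covered by the three angles of the triangle $v_1v_2v_3$. Indeed, a point of the disc outside the triangle is separated from some vertex by the opposite side, and the segment joining it to that vertex crosses that side.

So any $x\in K$ lies in the angle at some $v_i$, and $|v_ix|\le|v_iq_i|+|q_ix|\le D+\delta$. Since $U$ contains the sector of radius $D$ in this angle, $\operatorname{dist}(x,U)\le\delta$.

Conversely, let $y\in U$. As $\operatorname{diam}U=D$, what we have just proved gives $K\subset B(y,D+\delta)$. Also $\operatorname{dist}(y,K)\le|yv_1|\le D$. Lemma (i) gives $\operatorname{dist}(y,K)\le\delta$, which proves the claim.

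To bound $\delta$, let $j\in\{2,3\}$. Of the three arcs in Step 1, take the one from $q_1$ to $q_j$, and prolong it beyond $q_j$ until its central angle is $\gamma$. Call its new endpoint $z_j$. By (5), the added angle is at most $3\gamma-2\pi$, so $|z_jq_j|\le s(R)(3\gamma-2\pi)$.

Label $v_2,v_3$ so that $v_j$ and $z_j$ lie on the same closed side of the line $q_1p$. Both points are at distance $D$ from $q_1$, with $\angle pq_1v_j=\alpha$ and $\angle pq_1z_j=\beta$. Hence $|v_jz_j|\le s(D)(\alpha-\beta)$, and
$$\delta_H(K,U)\le s(D)(\alpha-\beta)+3s(R)\Big(\gamma-\frac{2\pi}3\Big).\tag{7}$$

### Step 4. The constant

The right sides of (6) and (7) are both of order $\alpha-\beta$, and it remains to make this explicit. Put $S=s(D/2)$ and $C=c(D/2)$, so $s(D)=2SC$. The right triangles obtained by halving the equilateral triangle and $\Delta_t$ give
$$\sin\alpha=\frac{S}{s(D)}=\frac1{2C},\qquad S=s(\rho)\sin\frac{\gamma(t)}2,\qquad S\,c(\rho)=C\,s(\rho)\cos t.\tag{8}$$

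Since $2\pi/3\le\gamma(t)\le\pi$, we get $S\le s(\rho)\le 2S/\sqrt3$, and then $c(\rho)\le2C/\sqrt3$. By (7) and (3),
$$\delta_H(K,U)\le\Big(2SC+3\cdot\frac{2S}{\sqrt3}\cdot\frac{4C}{\sqrt3}\Big)(\alpha-\beta)=10\,SC\,(\alpha-\beta).\tag{9}$$

Concavity gives $\sin t\ge(t/\alpha)\sin\alpha$, so by (8),
$$s(\rho-D/2)=C\,s(\rho)-S\,c(\rho)=C\,s(\rho)(1-\cos t)\ge\frac{SC}2\sin^2t\ge\frac S{8C}\Big(\frac t\alpha\Big)^2.$$
Moreover, $\int_\beta^\alpha(t/\alpha)^4\,dt=\frac\alpha5\big(1-(\beta/\alpha)^5\big)\ge\frac{\alpha-\beta}5$. Thus (6) yields
$$V(K)-V(U)\ge\frac{3S^2}{80C^2}(\alpha-\beta).$$

Finally, (4) and $\alpha\le\frac\pi2\sin\alpha$ give $V(U)\le12\alpha S^2\le3\pi S^2/C$. Together with (9),
$$\frac{V(K)-V(U)}{V(U)}\ge\frac{\alpha-\beta}{80\pi C}\ge\frac{\delta_H(K,U)}{800\pi SC^2}.$$
This proves the theorem. ∎
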